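\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\renewcommand\S{{\mathcal S}}
\newcommand\E{{\mathcal E}}
\newcommand\C{{\mathcal C}}
\newcommand\W{{\mathcal W}}
\newcommand\U{{\mathcal U}}
\newcommand\T{{\mathcal T}}
\newcommand\x{{\mathbf x}}
\DeclareMathOperator\Des{Des}
\DeclareMathOperator\BDes{BDes}
\DeclareMathOperator\st{st}
\DeclareMathOperator\bl{bl}
\DeclareMathOperator\col{col}
\DeclareMathOperator\row{row}
\DeclareMathOperator\shape{shape}
\DeclareMathOperator\Sm{Sm}
\DeclareMathOperator\Alt{Alt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{ex}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Example.}]}{\end{trivlist}}

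\title{Elastic Permutation Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation class is elastic if it is closed under Knuth relations and under inflation of a letter to a decreasing pair. This paper classifies the elastic classes and determines their descent distributions. First, they are identified with the lower sets of an explicit quasi-order, and each of them is shown to be defined by finitely many forbidden patterns. It is then proved that the descent generating function of an elastic class is a sum of stable Grothendieck polynomials, and that its big descent generating function is Schur-positive, with combinatorial rules for both expansions. A special case is a conjecture of Elizalde, Rivera and Zhuang on permutations avoiding $12\dots k$. Finally, a bijection is described which carries big descents of permutations to descents of set-valued tableaux.
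\end{abstract}

\tableofcontents

\section{Introduction}

A set of permutations is {\em Schur-positive} if its descent sets are distributed as those of the standard Young tableaux of some multiset of shapes. Elizalde and Roichman~\cite{ER} studied several such sets that are defined by forbidden patterns. Unimodal permutations and shuffles are Schur-positive because they are unions of Knuth classes, whereas arc permutations require a different argument. These examples led to a search for all Schur-positive pattern classes~\cite{ER2,HPS,BS,Le}.

Even the pattern classes that are unions of Knuth classes have been classified only in special cases: when the forbidden patterns form one Knuth class~\cite{HPS} or two~\cite{BS}, and when membership depends only on the RSK shape~\cite{Albert}. In this paper we treat all those that are closed under decreasing inflation. We call them {\em elastic}. Permutations avoiding $12\dots k$ and reversed shuffles are the simplest examples.

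In Section~\ref{sec:patterns} we define a quasi-order $\preceq$, which compares longest increasing subsequences on intervals of values. It is shown that
\begin{itemize}
\item the elastic classes are exactly the lower sets of $\preceq$ (Theorem~\ref{thm:classification});
\item every elastic class is defined by finitely many forbidden patterns (Theorem~\ref{thm:basis}).
\end{itemize}

In Section~\ref{sec:expansions} we consider all the sizes in an elastic set $\E$ at once. The resulting formula is a $K$-theoretic counterpart of the Schur expansion of a Knuth class:
$$\sum_{\pi\in\E}F_{|\pi|,\Des(\pi)}=\sum_T G_{\shape(T)}.$$
Here $G_\lambda$ is a stable Grothendieck polynomial, and $T$ runs over the insertion tableaux of $\E$ in which no column contains two consecutive integers (Theorem~\ref{thm:G}).

The same section treats {\em big descents}, that is, positions $i$ with $\pi(i)>\pi(i+1)+1$. Elizalde, Rivera and Zhuang~\cite{ERZ} conjectured that the big descent set is Schur-positive on the permutations avoiding $12\dots k$; see also~\cite[Section 4]{SH}. We prove this for every elastic set, and give a rule for the Schur coefficients (Theorem~\ref{thm:schur} and Corollary~\ref{cor:ERZ}).

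A bijective proof of the Grothendieck expansion for big descents appears in Section~\ref{sec:bijection}. Section~\ref{sec:further} discusses a representation-theoretic consequence and the limits of the results. In particular, we do not solve the general classification problem, and unimodal and arc permutations are not elastic.

The classification uses the presentation of the stylic monoid, due to Abram and Reutenauer~\cite{AR}, and the relation between longest chains and the $0$-Hecke monoid, which is familiar from the work of Tiskin~\cite{Tiskin}. The expansions are proved by cancellation in an alternant, following the scheme of Gasharov~\cite{Gasharov} and Stembridge~\cite{Stembridge}. A $K$-theoretic version of that scheme was used by Ikeda and Shimazaki~\cite{IS}.

\section{Basic concepts}

Let $\S_n$ be the symmetric group on $[n]=\{1,\dots,n\}$. Sets of permutations may contain permutations of all sizes $n\ge0$. A {\em class} is a set of permutations that is closed under taking patterns, and its {\em basis} is the set of pattern-minimal permutations outside it. Tableaux are drawn in English notation. We write $P(u)$ for the RSK insertion tableau of a word $u$, and $\row(T)$ for the word that lists the rows of $T$ from bottom to top.

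\subsection{Elastic sets}

The {\em inflation} of $\pi$ at the letter $v$ is obtained by adding $1$ to all letters greater than $v$, and then replacing $v$ by the adjacent letters $v+1,v$.

\begin{definition}
Let $\sim$ be the equivalence relation on permutations generated by Knuth relations and inflations. A set of permutations is {\em elastic} if it is a union of equivalence classes of $\sim$.
\end{definition}

A permutation is a pattern in each of its inflations. Hence a class is elastic if and only if it is closed under Knuth relations and inflations.

\begin{ex}
Inflating $12$ at $1$ gives $213$, so $12\sim213\sim231$.
\end{ex}

For a word $u$ in the positive integers, let $\rho_u(a,b)$ be the maximum length of a strictly increasing subsequence of $u$ with letters in $[a,b]$. It is zero if $a>b$. Let $\st(u)$ be the permutation obtained by numbering the letters of $u$ from smallest to largest, where equal letters are numbered {\em from right to left}. Put $\Des(u)=\{i:u_i>u_{i+1}\}$.

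Given $\pi\in\S_n$, cut $[n]$ between $v$ and $v+1$ whenever $v$ is to the left of $v+1$ in $\pi$. The resulting intervals are the {\em blocks} of $\pi$, numbered $1,\dots,m$ in increasing order. Replacing each letter by the number of its block gives a word $\bl(\pi)$. Call a word {\em tight} if its set of letters is $[m]$ for some $m$, and it contains the subsequence $j,j+1$ for every $j<m$. Finally, let
$$\BDes(\pi)=\{i:\pi(i)>\pi(i+1)+1\}.$$

\begin{claim}\label{claim:blocks}
The map $\bl$ is a bijection from $\S_n$ to the tight words of length $n$, with inverse $\st$. Moreover, $\BDes(\pi)=\Des(\bl(\pi))$.
\end{claim}

\begin{proof}
Each block appears in $\pi$ in decreasing order, so $\st(\bl(\pi))=\pi$. In $\st(u)$, the first $j$ and the last $j+1$ of $u$ receive consecutive values. There is a cut between these values exactly when the first $j$ precedes the last $j+1$. Thus $\bl(\st(u))=u$ for tight $u$.

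Adjacent letters of $\pi$ in the same block form a descent of size one. A descent between different blocks is big, since $v+1$ and $v$ share a block whenever they appear in this order.
\end{proof}

The next lemma is a reformulation of a theorem on the stylic monoid. The description of that monoid by monotone subsequences is due to Aird and Ribeiro~\cite{AiR}.

\begin{lemma}\label{lem:stylic}
If two words satisfy $\rho_u=\rho_z$, then $\st(u)\sim\st(z)$.
\end{lemma}

\begin{proof}
A word $w$ acts on strictly decreasing words $\gamma$ by sending $\gamma$ to the first column of $P(w\gamma)$. Abram and Reutenauer~\cite{AR} proved that two words over a finite alphabet act in the same way if and only if they are connected by Knuth relations and the relations $aa\equiv a$.

Let $u^R$ be the reversal of $u$. By Schensted's theorem, the number of entries $\le b$ in the first column of $P(u^R\gamma)$ is the maximum length of a strictly decreasing subsequence of $u^R\gamma$ with letters $\le b$. This number equals
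$$\max_{1\le a\le b+1}\bigl(\rho_u(a,b)+|\{c\in\gamma:c<a\}|\bigr).$$
Thus $u^R$ and $z^R$ act in the same way, and $u$ and $z$ are connected by the reversed relations
\begin{equation}\label{eq:relations}
bca\equiv bac\ \ (a\le b<c),\qquad cab\equiv acb\ \ (a<b\le c),\qquad aa\equiv a.
\end{equation}
Of two equal letters, $\st$ makes the left one larger. It therefore turns the first two relations into Knuth relations, and the third into an inflation.
\end{proof}

\begin{proposition}\label{prop:equivalence}
We have $\pi\sim\tau$ if and only if $\rho_{\bl(\pi)}=\rho_{\bl(\tau)}$.
\end{proposition}

\begin{proof}
The number $\rho_{\bl(\pi)}(a,b)$ is the maximum length of an increasing subsequence of $\pi$ in the union of the blocks $a,\dots,b$. An inflation enlarges one block and does not change these numbers. A Knuth relation preserves the blocks. It also preserves $\rho_\pi$, because Knuth equivalence is inherited by restrictions to intervals of values. The converse follows from Claim~\ref{claim:blocks} and Lemma~\ref{lem:stylic}.
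\end{proof}

\begin{ex}
The following sets are elastic, and so are their unions, intersections and complements:
\begin{itemize}
\item[(i)] the permutations whose longest increasing subsequence has length $d$;
\item[(ii)] the permutations with $m$ blocks;
\item[(iii)] the permutations whose values can be cut into $r$ successive, possibly empty, intervals so that the $i$th one carries no increasing subsequence longer than $d_i$.
\end{itemize}
\end{ex}

\subsection{Generating functions}

For $D\subseteq[n-1]$, let $F_{n,D}$ be the sum of $x_{i_1}\cdots x_{i_n}$ over all $i_1\le\dots\le i_n$ with $i_j<i_{j+1}$ for $j\in D$. For a set $\E$ of permutations, define
$$Q(\E)=\sum_{\pi\in\E}F_{|\pi|,\Des(\pi)},\qquad B(\E)=\sum_{\pi\in\E}F_{|\pi|,\BDes(\pi)}.$$
A series is {\em Schur-positive} if all its homogeneous components are nonnegative combinations of Schur functions. Let $\omega$ be the linear involution $F_{n,D}\mapsto F_{n,[n-1]\setminus D}$. It sends $s_\lambda$ to $s_{\lambda'}$, where $\lambda'$ is the conjugate partition.

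A {\em set-valued tableau}~\cite{Buch} fills the boxes of a diagram with finite nonempty sets of positive integers, so that every choice of one entry from each box is semistandard. The {\em stable Grothendieck polynomial} $G_\lambda$ is the sum, over all set-valued tableaux of shape $\lambda$, of the product of $x_i$ over all entries $i$. We use the version without signs, so $G_{(1)}=e_1+e_2+\cdots$.

Two known formulas are needed. In $N$ variables, write $\Alt(f)=\sum_{\sigma\in\S_N}\operatorname{sgn}(\sigma)\,\sigma f$ and
$$\x^\delta=\prod_{j=1}^N x_j^{N-j},\qquad K=\x^\delta\prod_{j=1}^N(1+x_j)^{j-1},\qquad \Delta=\Alt(\x^\delta).$$
For a partition $\mu$ with at most $N$ parts we have $\Alt(\x^\mu\x^\delta)=\Delta s_\mu$, and similarly~\cite{IN,IS}
\begin{equation}\label{eq:bialternant}
\Alt(\x^\mu K)=\Delta\, G_\mu(x_1,\dots,x_N).
\end{equation}
In particular, $\Alt(K)=\Delta$. Next, let $f(\frac{\x}{1-\x})$ denote the result of replacing every $x_i$ by $x_i/(1-x_i)$. Then~\cite{LP,Yel}
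\begin{equation}\label{eq:duality}
\omega G_{\lambda'}=G_\lambda\Bigl(\frac{\x}{1-\x}\Bigr).
\end{equation}

\section{Characterization by pattern avoidance}\label{sec:patterns}

\subsection{A quasi-order on permutations}

\begin{definition}
For $\tau\in\S_k$ and $\pi\in\S_n$, write $\tau\preceq\pi$ if there is a weakly increasing map $t:[k]\to[n]$ such that
$$\rho_\tau(a,b)\le\rho_\pi(t(a),t(b))\qquad\text{for all }1\le a\le b\le k.$$
\end{definition}

This relation is reflexive and transitive. A {\em lower set} is a set that contains $\tau$ whenever it contains some $\pi\succeq\tau$.

\begin{theorem}\label{thm:classification}
A set of permutations is an elastic class if and only if it is a lower set of~$\preceq$.
\end{theorem}

\begin{theorem}\label{thm:basis}
For every elastic class $\C$ there are finitely many permutations $\tau_1,\dots,\tau_r$ such that
$$\C=\{\pi:\ \tau_i\not\preceq\pi\text{ for all }i\}.$$
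If they have size at most $k$, then the basis elements of $\C$ have size at most $\binom{k+2}{3}$. In particular, the basis is finite.
\end{theorem}

\begin{ex}
We have $3412\preceq\pi$ exactly when $\pi$ has at least three blocks. The corresponding class consists of the reversals of the shuffles in~\cite{ER}, and its basis is $\{123,3142,3412\}$.
\end{ex}

Both theorems are proved in Subsection~\ref{sec:classproof}.

\subsection{Extension of words}

The main step is to show that an inequality between the functions $\rho$ can always be turned into an equality by inserting letters.

\begin{lemma}\label{lem:extension}
Let $u$ and $v$ be words over $[m]$ with $\rho_v\le\rho_u$. Then $v$ is a subsequence of a word $z$ over $[m]$ with $\rho_z=\rho_u$.
\end{lemma}

\begin{proof}
Choose $L\ge1$ at least as large as the lengths of $u$ and $v$. A set $X\subseteq[m]\times[L]$ determines a word: for $j=1,\dots,L$, list the $i$ with $(i,j)\in X$ in decreasing order. Write $\rho_X$ for the function of this word. Its strictly increasing subsequences correspond to the {\em chains} of $X$, that is, the sequences of cells that increase strictly in both coordinates. The words $u$ and $v$ come from $X_u=\{(u_j,j)\}$ and $X_v=\{(v_j,j)\}$.

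For $y\in\S_{m+L}$ and $0\le p,k\le m+L$, put
$$R_y(p,k)=|\{h\le k:\ y(h)>p\}|.$$
Then $y'\le y$ in the Bruhat order if and only if $R_{y'}\le R_y$, see~\cite[Theorem 2.1.5]{BB}. Let $y*s_k$ be obtained from $y$ by putting the letters in positions $k,k+1$ in decreasing order. This operation replaces $R_y(p,k)$ by
\begin{equation}\label{eq:update}
\min\{R_y(p,k-1)+1,\ R_y(p,k+1)\},
\end{equation}
and leaves $R_y(p,k')$ unchanged for $k'\ne k$.

Visit the cells $(i,j)$ of $[m]\times[L]$ by increasing $j$, and for each $j$ by increasing $i$. Starting from the identity, apply $*s_{i-j+L}$ at every cell that is {\em not} in $X$. Denote the resulting Demazure product by $y(X)$. We claim that
\begin{equation}\label{eq:corner}
R_{y(X)}(a+L,b)=\max\{b-a,0\}-\rho_X(a+1,b)\qquad(0\le a,b\le m).
\end{equation}
Fix $a$, and let $r(i,j)$ be the value of $R(a+L,i-j+L)$ just after the visit to $(i,j)$. The identity gives the initial values $r(0,j)=0$ and $r(i,0)=\max\{i-a,0\}$. By~\eqref{eq:update},
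$$r(i,j)=\begin{cases}r(i-1,j-1)&\text{if }(i,j)\in X,\\
\min\{r(i-1,j)+1,\ r(i,j-1)\}&\text{otherwise.}\end{cases}$$
In particular $r(i,j)=0$ for $i\le a$. Let $c(i,j)$ be the maximum length of a chain of $X$ inside $[a+1,i]\times[1,j]$. For $i>a$ and $j\ge1$,
$$c(i,j)=\begin{cases}c(i-1,j-1)+1&\text{if }(i,j)\in X,\\
\max\{c(i-1,j),\ c(i,j-1)\}&\text{otherwise.}\end{cases}$$
Induction gives $r(i,j)=\max\{i-a,0\}-c(i,j)$. For $b\ge1$, the last cell with $i-j+L=b$ is $(b,L)$, and the case $b=0$ is trivial. This proves~\eqref{eq:corner}.

Call the range $p\ge L$, $k\le m$ the {\em corner}. By~\eqref{eq:corner} and the hypothesis, $R_{y(X_u)}\le R_{y(X_v)}$ in the corner. Let $y'$ have minimum length among the permutations with $R_{y'}=R_{y(X_u)}$ in the corner. Switching positions $k,k+1$ with $k>m$, or values $p,p+1$ with $p<L$, has no effect on the corner. Hence $y'$ increases after position $m$, and its letters $1,\dots,L$ appear in increasing order. These two facts give, respectively,
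\begin{align*}
R_{y'}(p,k)&=\max\{k-p,\ R_{y'}(p,m)\}&&\text{for }k\ge m,\\
R_{y'}(p,k)&=\max\{k-p,\ R_{y'}(L,k)\}&&\text{for }p\le L.
\end{align*}
Every permutation $y$ satisfies
$$R_y(p,k)\ge\max\bigl\{k-p,\ R_y(\max\{p,L\},\min\{k,m\})\bigr\},$$
and we have just seen that equality holds for $y'$. The inequality in the corner therefore extends to all $(p,k)$, and $y'\le y(X_v)$.

A word in the simple reflections whose Demazure product is at least $y'$ contains a reduced word for $y'$, see~\cite[Lemma 3.4]{KM}. Choose such a subword among the cells outside $X_v$, and let $X$ be the set of all cells that it does not use. Then $X\supseteq X_v$ and $y(X)=y'$. The word of $X$ contains $v$, and $\rho_X=\rho_u$ by~\eqref{eq:corner}.
\end{proof}

\subsection{Classification and finite bases}\label{sec:classproof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
We have $\tau\preceq\pi$ in each of the following cases. If $\tau$ is a pattern in $\pi$, let $t$ list the values of an occurrence. If $\tau$ is Knuth equivalent to $\pi$, let $t$ be the identity. If $\tau$ is an inflation of $\pi$, let $t$ merge the two new letters. Thus every lower set is an elastic class.

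Conversely, let $\C$ be an elastic class, let $\pi\in\C$, and suppose that $\tau\preceq\pi$ by means of $t$. Consider the word $v=t(\tau(1))\dots t(\tau(k))$. If $a\le b$ and $t(a)=t(b)$, then $\rho_\tau(a,b)\le1$, so the letters of $[a,b]$ decrease in $\tau$. Hence $\st(v)=\tau$. If an interval $[c,d]$ has nonempty preimage $[a,b]$ under $t$, then
$$\rho_v(c,d)\le\rho_\tau(a,b)\le\rho_\pi(t(a),t(b))\le\rho_\pi(c,d).$$
If the preimage is empty, then $\rho_v(c,d)=0$. By Lemma~\ref{lem:extension}, $v$ is a subsequence of a word $z$ with $\rho_z=\rho_\pi$. Lemma~\ref{lem:stylic} gives $\st(z)\sim\pi$, so $\st(z)\in\C$. Since $\tau$ is a pattern in $\st(z)$, it belongs to $\C$.
\end{proof}

\begin{lemma}\label{lem:wqo}
In every infinite sequence of permutations $\pi_1,\pi_2,\dots$ there are $i<j$ with $\pi_i\preceq\pi_j$.
\end{lemma}

\begin{proof}
If $\pi$ has an increasing subsequence $t(1),\dots,t(k)$, then $\tau\preceq\pi$ for all $\tau\in\S_k$. We may therefore assume that all the tableaux $P(\pi_i)$ have at most $d$ columns, for some $d$. Encode each tableau by the word over $[d]$ whose $v$th letter is the column containing $v$. By Higman's lemma~\cite{Higman}, there are $i<j$ such that the $i$th word is a subsequence of the $j$th. The column reading word of $P(\pi_i)$ is then a pattern in that of $P(\pi_j)$. These reading words are Knuth equivalent to $\pi_i$ and $\pi_j$, so $\pi_i\preceq\pi_j$.
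\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Choose $\tau_1,\tau_2,\dots$ outside $\C$, with $\tau_i\not\preceq\tau_j$ for all $i<j$, for as long as possible. The process stops by Lemma~\ref{lem:wqo}. Together with Theorem~\ref{thm:classification}, this gives the stated description of $\C$.

Let $\pi$ be a basis element, and suppose that $\tau_i\preceq\pi$ by means of $t$. For each $a\le b$, mark an increasing subsequence of $\pi$ of length $\rho_{\tau_i}(a,b)$ with values in $[t(a),t(b)]$. For $a=b$ this marks the letter $t(a)$. The marked letters form a pattern $\pi'$ with $\tau_i\preceq\pi'$, so $\pi'=\pi$ by minimality. Their number is at most $\sum_{1\le a\le b\le k}(b-a+1)=\binom{k+2}{3}$.
\end{proof}

\section{Enumeration by descents and big descents}\label{sec:expansions}

\subsection{Two expansions}

Call a standard Young tableau {\em sparse} if no column contains two consecutive integers. For an elastic set $\E$, let $\T(\E)$ be the set of sparse tableaux $T$ with $\row(T)\in\E$. In this section $\E$ need not be a class.

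\begin{theorem}\label{thm:G}
For every elastic set $\E$,
$$Q(\E)=\sum_{T\in\T(\E)}G_{\shape(T)}\qquad\text{and}\qquad
B(\E)=\sum_{T\in\T(\E)}G_{\shape(T)}\Bigl(\frac{\x}{1-\x}\Bigr).$$
\end{theorem}

\begin{ex}
For the reversed shuffles there are four sparse tableaux, and
$$Q=1+G_{(1)}+G_{(2)}+G_{(2,1)}.$$
For the permutations avoiding $123$ there is one sparse tableau of each size, and
$$Q=\sum_{j\ge0}\bigl(G_{(2^j)}+G_{(2^j,1)}\bigr).$$
\end{ex}

For a word $w=w_1\dots w_n$, let $\col(w)\in\S_n$ list the positions of the letter $1$ in decreasing order, then the positions of the letter $2$ in decreasing order, and so on. The {\em content} of $w$ is the sequence of multiplicities of the letters $1,2,\dots$. A word is {\em Smirnov} if adjacent letters are distinct.

\begin{definition}
A prefix $w_1\dots w_h$ of $w_1\dots w_n$ is {\em closed} if $h=n$ or $w_{h+1}\ne w_h-1$. A Smirnov word is {\em admissible} if the content of every closed prefix is a partition.
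\end{definition}

\begin{theorem}\label{thm:schur}
For every elastic set $\E$, the series $B(\E)$ is symmetric and Schur-positive. The coefficient of $s_\lambda$ is the number of admissible words $w$ of content $\lambda'$ with $\col(w)\in\E$.
\end{theorem}

Increasing subsequences of $\col(w)$ correspond to strictly increasing subsequences of $w$. Also, $v$ is to the left of $v+1$ in $\col(w)$ if and only if $w_v<w_{v+1}$. We obtain the conjecture of~\cite{ERZ}, together with a refinement.

\begin{corollary}\label{cor:ERZ}
For all $n$ and $k$, the sum of $F_{n,\BDes(\pi)}$ over the permutations $\pi\in\S_n$ avoiding $12\dots k$ is Schur-positive. The coefficient of $s_\lambda$ is the number of admissible words of content $\lambda'$ with no strictly increasing subsequence of length $k$. The sum remains Schur-positive if one prescribes both the length of a longest increasing subsequence of $\pi$ and the number of descents of $\pi^{-1}$.
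\end{corollary}

\begin{ex}
For $n=4$ and $k=3$, the words in question are
$$1432,\ 2143,\ 3214,\ 4321,\qquad 1321,\ 2131,\qquad 1212,\ 2121,$$
and the sum is $4s_{(4)}+2s_{(3,1)}+2s_{(2,2)}$.
\end{ex}

\subsection{Encoding by words}

Fix $N$ and an elastic set $\E$, and let $\W$ be the set of words $w$ over $[N]$ with $\col(w)\in\E$. Write $\x^w=x_{w_1}\cdots x_{w_n}$. For a set $\U$ of words, let $\Sm(\U)$ be the sum of $\x^w$ over the Smirnov words in $\U$.

\begin{claim}\label{claim:words}
In the variables $x_1,\dots,x_N$,
$$\sum_{w\in\W}\x^w=\omega Q(\E)\qquad\text{and}\qquad\Sm(\W)=\omega B(\E).$$
\end{claim}

\begin{proof}
We have $\col(w)=\pi$ if and only if $w_{\pi(1)}\le\dots\le w_{\pi(n)}$, with strict inequalities at the ascents of $\pi$. If $w_v=w_{v+1}$, then $v+1,v$ are adjacent in $\pi$. Thus $w$ is Smirnov exactly when the inequalities are also strict at the descents that are not big.
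\end{proof}

Call a set of words {\em stretchable} if membership is unaffected by replacing a letter $a$ by $aa$, or conversely. The set $\W$ is stretchable, because doubling $w_v$ inflates $\col(w)$ at $v$. Every word contracts to a unique Smirnov word, so a stretchable set $\U$ satisfies
\begin{equation}\label{eq:stretch}
\sum_{w\in\U}\x^w=\Sm(\U)\Bigl(\frac{\x}{1-\x}\Bigr).
\end{equation}

For $1\le i<N$, regard each letter $i$ as a left bracket and each $i+1$ as a right bracket. The unmatched letters form a subsequence $(i+1)^ai^b$. An {\em $i$-move} changes the rightmost unmatched $i+1$ to $i$, or the leftmost unmatched $i$ to $i+1$.

The set $\W$ is closed under all $i$-moves. Indeed, let $\bar w$ be obtained by replacing each letter $a$ by $N+1-a$. The moves become the usual coplactic operations on $\bar w$, which preserve its RSK recording tableau~\cite[Chapter 5]{Lothaire}. The reversal of $\col(w)$ is the inverse of the ordinary standardization of $\bar w$. Hence $P(\col(w))$ is the transpose of that recording tableau, and is preserved as well.

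\begin{lemma}\label{lem:symmetry}
If $\U$ is stretchable and closed under $i$-moves, then $\Sm(\U)$ is symmetric in $x_i$ and $x_{i+1}$.
\end{lemma}

\begin{proof}
Replacing the unmatched subsequence $(i+1)^ai^b$ by $(i+1)^bi^a$ is an involution on $\U$ which exchanges the multiplicities of $i$ and $i+1$. So the left side of~\eqref{eq:stretch} is symmetric in $x_i,x_{i+1}$. Now substitute $x_j/(1+x_j)$ for every $x_j$.
\end{proof}

In particular, $\Sm(\W)$ is symmetric. The next lemma shows that part of this symmetry survives when a prefix is fixed. For a word $v$, let $\W_v=\{u:\ vu\in\W\}$.

\begin{lemma}\label{lem:prefix}
If $v$ ends with the letter $i+1$, then $\W_v$ is stretchable and closed under $i$-moves.
\end{lemma}

\begin{proof}
Stretchability is inherited from $\W$. Let $v^+$ be obtained by appending to $v$ so many copies of $i+1$ that every $i$ in $v^+$ is matched. Since $v$ ends with $i+1$, we have $\W_{v^+}=\W_v$. The unmatched letters of $v^+u$ are some copies of $i+1$ in $v^+$, followed by the unmatched letters of $u$. Hence every $i$-move on $u$ is an $i$-move on $v^+u$.
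\end{proof}

\subsection{Proofs of the expansions}

The series below have finitely many terms in each degree, so their terms may be grouped freely. Recall that $\Alt(f)=0$ if $f$ is symmetric in two of the variables.

\begin{proof}[Proof of Theorem~\ref{thm:G}]
Since $\Sm(\W)$ is symmetric,
\begin{equation}\label{eq:altK}
\Delta\,\Sm(\W)=\Alt(\Sm(\W)K).
\end{equation}
A {\em lattice word} is a word all of whose prefixes have a partition as content. Group the Smirnov words of $\W$ that are not lattice words according to their shortest prefix $v$ whose content is not a partition. Such a prefix ends with a letter $i+1$, and contains one more $i+1$ than $i$. Consequently
$$\x^vK=(1+x_{i+1})f,$$
where $f$ is symmetric in $x_i,x_{i+1}$.

The group of $v$ has generating function $\x^vg$, where $g$ enumerates the Smirnov words of $\W_v$ that do not begin with $i+1$. Now $u\in\W_v$ if and only if $(i+1)u\in\W_v$, so $(1+x_{i+1})g=\Sm(\W_v)$. Therefore
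$$\x^vgK=f\,\Sm(\W_v).$$
This is symmetric in $x_i,x_{i+1}$ by Lemmas~\ref{lem:symmetry} and~\ref{lem:prefix}, and the group contributes zero to~\eqref{eq:altK}.

A lattice word $w$ encodes the standard Young tableau $T$ in which the entry $j$ lies in column $w_j$. Its content is $\shape(T)'$, and $\col(w)$ is the column reading word of $T$. Moreover, $w$ is Smirnov if and only if $T$ is sparse. Applying~\eqref{eq:bialternant} to the remaining terms, using Claim~\ref{claim:words} and letting $N$ grow, we get
$$\omega B(\E)=\sum_{T\in\T(\E)}G_{\shape(T)'}.$$
By~\eqref{eq:stretch}, $\omega Q(\E)$ is the same sum evaluated at $\frac{\x}{1-\x}$. Both formulas now follow from~\eqref{eq:duality}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
This time we start from $\Delta\,\Sm(\W)=\Alt(\Sm(\W)\x^\delta)$. Group the Smirnov words of $\W$ that are not admissible according to their shortest closed prefix $v$ whose content is not a partition.

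The word $v$ consists of the previous closed prefix, possibly empty, followed by a factor $j,j-1,\dots,l$. Its content is thus obtained from a partition $\mu$ by adding $1$ to $\mu_l,\dots,\mu_j$. Since the result is not a partition, $l=i+1$ for some $i\ge1$ with $\mu_i=\mu_{i+1}$. It follows that $\x^v\x^\delta$ is symmetric in $x_i,x_{i+1}$.

Let $\U$ be the set of words in $\W_v$ that begin with neither $i$ nor $i+1$. The first restriction says that $v$ is closed, and the second is the Smirnov condition at the end of $v$. Hence the group of $v$ has generating function $\x^v\Sm(\U)$. By Lemma~\ref{lem:prefix}, $\U$ is stretchable and closed under $i$-moves. By Lemma~\ref{lem:symmetry}, the group contributes zero to the alternant.

Each admissible word of content $\nu$ contributes $\Delta s_\nu$. Let $N$ grow and apply $\omega$, using Claim~\ref{claim:words}.
\end{proof}

\section{A bijective proof}\label{sec:bijection}

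A set-valued tableau $U$ is {\em standard of size $n$} if each of $1,\dots,n$ occurs in it exactly once, and there are no other entries. Let $\Des(U)$ be the set of $i$ such that $i+1$ lies in a lower row than $i$. The series $G_\lambda(\frac{\x}{1-\x})$ enumerates the analogues of set-valued tableaux whose boxes contain multisets. Numbering equal entries from left to right shows that
$$G_\lambda\Bigl(\frac{\x}{1-\x}\Bigr)=\sum_U F_{|U|,\Des(U)},$$
where $U$ runs over the standard set-valued tableaux of shape $\lambda$. Thus the next result gives a second proof of the formula for $B(\E)$ in Theorem~\ref{thm:G}.

\begin{theorem}\label{thm:bijection}
There is a bijection $\pi\mapsto(T,U)$ from $\S_n$ to the pairs consisting of a sparse tableau $T$ and a standard set-valued tableau $U$ of size $n$ with the same shape, such that
$$\pi\sim\row(T)\qquad\text{and}\qquad\BDes(\pi)=\Des(U).$$
\end{theorem}

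\begin{proof}
A tableau is {\em increasing} if its rows and columns increase strictly. Hecke insertion~\cite{BKSTY} is a bijection from words $u$ of length $n$ to pairs $(H,U)$ of the same shape, with $H$ increasing and $U$ standard set-valued of size $n$. It satisfies $\Des(u)=\Des(U)$, see~\cite{PP}. Furthermore~\cite{BuS}, $u$ is connected to $\row(H)$ by the $K$-Knuth relations
$$aa\equiv a,\qquad aba\equiv bab,\qquad bac\equiv bca,\qquad acb\equiv cab\qquad(a<b<c).$$
These relations preserve tightness. They are also consequences of~\eqref{eq:relations}, which gives $aba\equiv aab\equiv ab\equiv abb\equiv bab$.

Apply Hecke insertion to $\bl(\pi)$. By Claim~\ref{claim:blocks}, we obtain a bijection from $\S_n$ to the pairs $(H,U)$ with $\row(H)$ tight. It satisfies $\pi\sim\st(\row(H))$ and $\BDes(\pi)=\Des(U)$.

Let $T$ be the standard Young tableau obtained by numbering the entries of $H$ in increasing order, with equal entries numbered from top to bottom. Then $\row(T)=\st(\row(H))$. If $v$ and $v+1$ come from equal entries of $H$, they lie in different columns. Otherwise $v$ precedes $v+1$ in $\row(T)$, by tightness, and again they lie in different columns. So $T$ is sparse.

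Conversely, in a sparse tableau $T$, successive entries of a block of $\row(T)$ move strictly down and strictly to the left. Replacing each entry by the number of its block therefore gives an increasing tableau with row word $\bl(\row(T))$. By Claim~\ref{claim:blocks}, the two constructions are inverse to each other.
\end{proof}

\begin{ex}
For $\pi=35241$ we have $\bl(\pi)=12121$, and
$$H=\begin{array}{cc}1&2\\2\end{array},\qquad
T=\begin{array}{cc}1&2\\3\end{array},\qquad
U=\begin{array}{cc}\{1\}&\{2,4\}\\\{3,5\}\end{array}.$$
Both $\BDes(\pi)$ and $\Des(U)$ are equal to $\{2,4\}$.
\end{ex}

\section{Further aspects}\label{sec:further}

\subsection{The permutohedral variety}

The generating function of Smirnov words of length $n$ with $j$ ascents becomes, after applying $\omega$, the Frobenius characteristic of the cohomology group $H^{2j}$ of the permutohedral variety of $\S_n$; see~\cite{SW}. These words encode the permutations with $j+1$ blocks. Proposition~\ref{prop:equivalence}, Claim~\ref{claim:words} and Theorem~\ref{thm:schur} give the following decomposition.

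\begin{corollary}
The $\S_n$-module $H^{2j}$ is a direct sum of submodules indexed by the functions $\rho_{\bl(\pi)}$, where $\pi\in\S_n$ has $j+1$ blocks. The summand indexed by $\rho$ has Frobenius characteristic
$$\sum_{\pi\in\S_n:\ \rho_{\bl(\pi)}=\rho}F_{n,\BDes(\pi)}.$$
\end{corollary}

\begin{question}
Is there a geometrically defined filtration of $H^{2j}$ with these subquotients?
\end{question}

\subsection{Beyond elastic classes}

\begin{remark}\rm
Closure under Knuth relations alone does not suffice in Theorem~\ref{thm:schur}. The left-unimodal permutations of~\cite{ER} form a class which is closed under Knuth relations. Those of size $3$ are $123$, $213$, $231$ and $321$, and their big descent generating function $3F_{3,\emptyset}+F_{3,\{2\}}$ is not symmetric.
\end{remark}

\begin{remark}\rm
Corollary~\ref{cor:ERZ} does not extend to descents of size at least three. Among the permutations in $\S_4$ avoiding $123$, such a descent occurs in $4132$, $2413$, $3412$ and $3241$. Its frequencies in positions $1,2,3$ are $1,2,1$, whereas symmetry would force them to be equal.
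\end{remark}

Unimodal permutations have a finite basis~\cite{ER}, although they are not elastic. This suggests the following.

\begin{question}
Does every permutation class that is closed under Knuth relations have a finite basis?
\end{question}

\end{document}
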